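\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Ocl}{\Omega^{2,cl}}
\newcommand{\Olog}{\Omega^{2}_{\log}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cl}{\operatorname{cl}}
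\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title{The centre of chiral differential operators in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth varieties $X$ in odd characteristic $p$ carry chiral differential operators whose centre is the algebra of functions on the arc space of the Frobenius twist of $T^*X$. The complete obstruction is $\ch_2(X)\in H^2_{\et}(X;\Olog)$. It is strictly finer than the obstruction to the existence of chiral differential operators. For the Zariski local form of the problem the complete obstruction is $\ch_2(X)$ in the Chow group modulo $p$.
\end{abstract}

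\maketitle

\section{Introduction}

\subsection{The centre of differential operators}
Let $X$ be a smooth variety over a perfect field $k$ of characteristic $p>0$, and let $X'$ be its Frobenius twist. The centre of the sheaf of crystalline differential operators on $X$ is always the algebra of functions on $T^*X'$. This is the starting point of localization in characteristic $p$ (\cite{BMR}) and of the Cartier transform (\cite{OV}).

Chiral differential operators (\cite{MSV}, \cite{GMS1}, \cite{GMS2}, \cite{BD}) are the sheaves of vertex algebras which play the role of differential operators on the loop space of $X$. Their symbols are the functions on the arc space $JT^*X$. The foundations of the theory were set up over rings containing $1/2$ in \cite{GMS2}, with a view to arithmetic applications. The expected answer for the centre in characteristic $p$ is the algebra of functions on $JT^*X'$. When this is the case (Definition \ref{def:splitting}) we call the centre \emph{untwisted}. The problem considered here is the following.
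\begin{quote}
\emph{Which varieties carry chiral differential operators with untwisted centre?}
\end{quote}
We solve it for all odd $p$.

\subsection{The second Chern character as an obstruction}
Let
\[
\ch_2(X)=\tfrac12c_1(X)^2-c_2(X)\in\CH^2(X)/p\ .
\]
Write $\Ocl$ and $\Olog$ for the sheaves of closed and of logarithmic $2$-forms. There are natural maps
\begin{equation}\label{eq:chain}
\CH^2(X)/p\xrightarrow{\ \cl\ }H^2_{\et}(X;\Olog)\longrightarrow H^2(X;\Ocl)\longrightarrow H^2(X;\Omega^2\to\Omega^{3,cl})\ .
\end{equation}
The known obstructions to the existence of chiral differential operators lie in the last two groups (\cite{GMS1}, \cite{GMS2}, \cite{Br}). We show that the centre accounts for the first two.

A sheaf $\cV$ of chiral differential operators has a centre of the expected size if and only if it is locally isomorphic to the $\beta\gamma$-system (Proposition \ref{prop:standard}). In this case the weight $p$ part of the centre is an extension of $\cT_X$ by $\Omega^1_X$, whose class $e(\cV)$ lies in $H^1(X;\Omega^2)$. Theorem \ref{thm:main} identifies the classes which occur. Up to sign, they are the preimages of $\cl(\ch_2(X))$ under the boundary map of the sequence
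\[
0\to\Olog\to\Ocl\xrightarrow{1-C}\Omega^2\to0\ ,
\]
where $C$ is the Cartier operator. Thus, \emph{$X$ carries chiral differential operators with untwisted centre if and only if $\ch_2(X)$ vanishes in $H^2_{\et}(X;\Olog)$}.

In particular, the theorem on the centre of crystalline differential operators does not carry over to the chiral setting. Example \ref{ex:threefold} is a projective threefold which carries chiral differential operators, but none with untwisted centre.

One may also require that $\cV$, together with the identification of its centre, be Zariski locally isomorphic to the $\beta\gamma$-system. \emph{Such an object exists if and only if $\ch_2(X)$ vanishes in $\CH^2(X)/p$} (Theorem \ref{thm:chow}).

\subsection{Central extensions by logarithmic forms}
The proof has three steps. First, a closed $2$-form $B$ acts on the $\beta\gamma$-system by an automorphism, and we show that it acts on the centre through $(1-C)B$. So the automorphisms which fix the centre are the logarithmic forms. This parallels the behaviour of closed $1$-forms in the theory of twisted differential operators (\cite{BMR}, \cite{OV}).

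Next, we adjoin $N$ pairs of free fermions. The automorphisms which fix the centre now form a central extension of $GL_N$ by $\Olog$. We compare it with the Steinberg extension.

Finally, the chiral de Rham complex exists on every $X$, and we show that its centre is canonically untwisted: the splitting is given by the central elements which are exact for the chiral de Rham differential. This turns our problem into that of lifting the frame bundle of $\Omega^1_X$ to the central extension.

The device of computing an obstruction by comparison with the canonical object over the de Rham complex is taken from Bressler \cite{Br}, who traces it to \cite{BD}.

\subsection{Earlier work}
Over $\mathbb C$ it is known that the anomaly of chiral differential operators comes from a class with coefficients in $K_2$. See the introduction to \cite{Br}, and the work of Kapranov and Vasserot \cite{KV}, who transgress this class to the formal loop space. The sheaves of vertex algebras themselves detect only its image under $\dlog$.

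In characteristic $p$, the $p$-centres of affine vertex algebras and of their free field realizations were studied by Arakawa and Wang \cite{AW}, and the full centres of affine algebras in \cite{ATV} and \cite{DL}. The problem above is not, to our knowledge, a published conjecture, and we know of no earlier treatment of it for a general variety. We do not treat $p=2$, where both the definition of $\ch_2$ and formula \eqref{eq:diag} break down.

\section{Chiral differential operators}

From now on $k$ is a perfect field of characteristic $p>2$ and $X$ is a smooth variety of dimension $n$ over $k$. Sheaves and cohomology refer to the Zariski topology unless stated otherwise. The results we quote on logarithmic forms and $K_2$ are collected in Appendix \ref{app}.

\subsection{Vertex algebras}
We use the characteristic free definition of a vertex (super)algebra graded by non-negative weights, as in \cite[\S0]{GMS2}. Put $T^{(j)}a=a_{(-1-j)}\vac$ and $T=T^{(1)}$. The operators $a_{(0)}$ are derivations of all products, and
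\begin{equation}\label{eq:comm}
[a_{(m)},b_{(l)}]=\sum_{j\ge0}\binom mj(a_{(j)}b)_{(m+l-j)}\ .
\end{equation}
For even $a,b$ of weight one,
\begin{equation}\label{eq:skew}
a_{(1)}b=b_{(1)}a,\qquad a_{(0)}b+b_{(0)}a=T(a_{(1)}b)\ .
\end{equation}
We write $ab$ for $a_{(-1)}b$ and $a^m$ for $(a_{(-1)})^m\vac$.

The \emph{centre} consists of the elements $z$ such that $a_{(m)}z=0$ for all $a$ and all $m\ge0$. It suffices to check this for $a$ in a set of generators.

A commutative vertex algebra is a commutative ring with an iterative Hasse--Schmidt derivation $(T^{(j)})$. In such a ring
\begin{equation}\label{eq:Tp}
T^{(pm)}(a^p)=(T^{(m)}a)^p,\qquad T^{(j)}(a^p)=0\quad\text{if }p\nmid j\ .
\end{equation}

\subsection{Charts}
A \emph{chart} is an affine open set $U\subset X$ with an \'etale map $x=(x_1,\dots,x_n):U\to\mathbb A^n$. We write $\partial_i$ for the coordinate vector fields, and $\iota_i$, $L_i$ for the corresponding contractions and Lie derivatives. Note that $L_i^p=0$.

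Let $\cJ_X$ be the commutative vertex algebra freely generated by the ring $\cO_X$, that is, the algebra of functions on the arc space. Its weight one part is $\Omega^1_X$, with $Tf=df$. On a chart it is the polynomial algebra over $\cO_U$ in the variables $x_{i,m}=T^{(m)}x_i$, $m\ge1$.

Suppose that $\cV$ is a sheaf of graded vertex algebras with $\cV_0=\cO_X$. There is a canonical map $\cJ_X\to\cV$. For $v\in\cV_1$ the restriction of $v_{(0)}$ to $\cO_X$ is a vector field $\pi(v)$, and for $\alpha\in\Omega^1_X$
\begin{equation}\label{eq:forms}
v_{(0)}\alpha=L_{\pi(v)}\alpha,\qquad v_{(1)}\alpha=\iota_{\pi(v)}\alpha,\qquad \alpha_{(0)}v=-\iota_{\pi(v)}d\alpha\ .
\end{equation}

\begin{definition}\label{def:cdo}
The sheaf $\cV$ is a sheaf of \emph{chiral differential operators} (a CDO) if $X$ is covered by charts on which there are sections $\beta_i\in\cV_1$ with $\pi(\beta_i)=\partial_i$ such that the map
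\[
\bigoplus_M\cJ_U\to\cV|_U,\qquad (g_M)\mapsto\sum_M Mg_M
\]
is an isomorphism. Here $M$ runs over the ordered monomials in the operators $\beta_{i(-m)}$, $m\ge1$. Isomorphisms of CDO are required to preserve the weight and to be the identity on $\cO_X$.
\end{definition}

The kernel of $\pi$ is then $\Omega^1_X$. The filtration by the degree of $M$ is intrinsic: $F_0=\cJ_X$, and $F_j$ is spanned by $F_{j-1}$ and the $v_{(m)}F_{j-1}$ with $v\in\cV_1$. Adding $1$-forms to the $\beta_i$ changes the monomials by terms of lower degree, so it preserves the condition of Definition \ref{def:cdo}. In weight $p$ the top quotient of the filtration gives the \emph{symbol} map
\[
\sigma:\cV_p\to\Sym^p\cT_X,\qquad v_{1(-1)}\cdots v_{p(-1)}\vac\mapsto\pi(v_1)\cdots\pi(v_p)\ .
\]

\subsection{The $\beta\gamma$-system}\label{ss:bg}
Every chart carries a CDO $\cV_x$, the \emph{$\beta\gamma$-system}, in which $\beta_{i(m)}\beta_j=0$ for all $m\ge0$.

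In characteristic zero it is constructed in \cite[\S3]{MSV}, where the field of a function is defined by the Taylor formula. That formula involves only divided powers of the $\partial_i$. Lift $\cO(U)$ to an \'etale algebra $A$ over $W(k)[x_1,\dots,x_n]$. The polynomials in $x_{i,m}$ and $\beta_{i(-m)}$ with coefficients in $A$ are stable under the modes of $A$ and of the $\beta_i$. They therefore form a vertex algebra over $W(k)$, and $\cV_x(U)$ is its reduction modulo $p$.

Let $\Lambda_N$ be the vertex superalgebra of free fermions. It is freely generated by odd elements $\phi_a$ of weight $0$ and charge $1$, and $\psi_a$ of weight $1$ and charge $-1$, for $1\le a\le N$. The only non-zero products of generators with non-negative index are
\[
\psi_{a(0)}\phi_a=\phi_{a(0)}\psi_a=\vac\ .
\]
The non-negative modes of the generators act on $\Lambda_N$ as the odd partial derivatives. Hence the commutant of $\Lambda_N$ in $\cV\otimes\Lambda_N$ is $\cV$, and the centre of $\cV\otimes\Lambda_N$ is the centre of $\cV$.

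\begin{lemma}\label{lem:univ}
Let $W$ be a vertex superalgebra. Suppose given an algebra map from $\cO(U)$ to an even commutative subalgebra of $W$, even elements $\beta_i'\in W$ and odd elements $\phi'_a,\psi'_a\in W$. Suppose that all products with non-negative index among these elements and the image of $\cO(U)$ are given by the same formulas as in $\cV_x(U)\otimes\Lambda_N$. Then these data extend uniquely to a morphism $\cV_x(U)\otimes\Lambda_N\to W$.
\end{lemma}
\begin{proof}
Extend the map to $\cJ_X(U)$ by freeness. Then extend it linearly, replacing each monomial in the negative modes of $\beta,\phi,\psi$ by the same monomial in the primed modes. By \eqref{eq:comm} the modes of the generators have the same commutators on both sides, so the map intertwines them. A linear map which preserves $\vac$ and intertwines the modes of a set of generators is a morphism.
\end{proof}

\begin{definition}
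A CDO is \emph{locally standard} if $X$ is covered by charts on which it is isomorphic to $\cV_x$.
\end{definition}

\subsection{Twisting by forms}
The next two lemmas are the local form of the classification of exact vertex algebroids in \cite{GMS2} and \cite{Br}.

\begin{lemma}\label{lem:H}
Suppose that $\cV$ is a CDO. The $\beta_i$ of Definition \ref{def:cdo} can be chosen so that
\begin{equation}\label{eq:H}
\beta_{i(1)}\beta_j=0,\qquad \beta_{i(0)}\beta_j=\iota_j\iota_iH
\end{equation}
for a closed $3$-form $H$. The other such choices are $\beta_i+\iota_iB$ with $B\in\Omega^2$, and they replace $H$ by $H+dB$. If $H$ is exact, then $\cV|_U\cong\cV_x$.
\end{lemma}
\begin{proof}
Subtracting $\frac12\sum_j(\beta_{i(1)}\beta_j)\,dx_j$ from $\beta_i$ gives the first equation. By \eqref{eq:forms}, adding $1$-forms $b_i$ preserves it exactly when $\iota_ib_j+\iota_jb_i=0$, that is, when $b_i=\iota_iB$ for a $2$-form $B$.

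The element $\gamma_{ij}=\beta_{i(0)}\beta_j$ lies in $\ker\pi=\Omega^1$. The function $\iota_l\gamma_{ij}$ is skew in $i,j$ by \eqref{eq:skew}. It is skew in $j,l$ because $\beta_{i(0)}$ is a derivation of the product ${}_{(1)}$. So $\gamma_{ij}=\iota_j\iota_iH$ for a $3$-form $H$. The Jacobi identity and \eqref{eq:forms} give
\[
0=L_i\gamma_{jl}-L_j\gamma_{il}+\iota_ld\gamma_{ij}=\iota_l\iota_j\iota_i\,dH\ .
\]
Adding $\iota_iB$ changes $\gamma_{ij}$ by $L_i\iota_jB-\iota_jd\iota_iB=\iota_j\iota_i\,dB$. If $H=0$, Lemma \ref{lem:univ} gives a morphism $\cV_x\to\cV|_U$, which matches the monomial bases.
\end{proof}

\begin{lemma}\label{lem:aut}
For $B\in\Ocl$ there is a unique automorphism $\exp(B)$ of $\cV_x$ such that
\[
\exp(B)(v)=v+\iota_{\pi(v)}B
\]
for all $v$ of weight one. The map $\exp$ is an isomorphism of $\Ocl$ with the sheaf of automorphisms of $\cV_x$. Every graded endomorphism which is the identity on $\cO$ is of this form.
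\end{lemma}
\begin{proof}
By Lemma \ref{lem:univ} such an endomorphism is the same as a choice of lifts $\beta_i'$ of the $\partial_i$ which satisfy \eqref{eq:H} with $H=0$. Now apply Lemma \ref{lem:H}.
\end{proof}

The formula for $\exp(B)$ does not involve the chart, so it applies to any locally standard CDO.

\section{The centre}

\subsection{The Cartier operator on arcs}
For $\alpha\in\Omega^1_X$ we denote by $\alpha^p$ its $p$-th power in the ring $\cJ_X$. The map $\alpha\mapsto\alpha^p$ is additive and injective.

\begin{lemma}\label{lem:cartier}
\begin{enumerate}
\item If $\alpha$ is a closed $1$-form, then $T^{(p-1)}\alpha=(C\alpha)^p$.
\item If $\omega$ is a closed form on a chart, then $L_i^{p-1}\iota_i\omega$ is closed and
\[
C(L_i^{p-1}\iota_i\omega)=-\iota_iC\omega\ .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We check both identities on the generators of the closed forms over $\cO^p$ listed in \ref{app:cartier}. For (1) this suffices by \eqref{eq:Tp}.

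(1) For $\alpha=df$ we have $T^{(p-1)}Tf=p\,T^{(p)}f=0$. For $\alpha=x_i^{p-1}dx_i$ put $x(t)=\sum_mx_{i,m}t^m$. Then $T^{(p-1)}\alpha$ is the coefficient of $t^{p-1}$ in $x(t)^{p-1}x'(t)$. Over $\mathbb Z$ this equals the coefficient of $t^p$ in $x(t)^p$. Modulo $p$ the latter is $x_{i,1}^p=(dx_i)^p$.

(2) We have $dL_i^{p-1}\iota_i\omega=L_i^p\omega=0$. For $\omega=d\eta$ the form $L_i^{p-1}\iota_i\omega=-d(L_i^{p-1}\iota_i\eta)$ is exact, so both sides vanish. For $\omega=x_I^{p-1}dx_I$ the identity follows from $(p-1)!=-1$.
\end{proof}

Suppose that $\pi(\beta_i)=\partial_i$ and that $\alpha$ is a $1$-form with $\iota_i\alpha=0$. Then \eqref{eq:comm} and \eqref{eq:forms} give
\begin{equation}\label{eq:ad}
(\ad\beta_{i(-1)})^r(\alpha_{(-1)})=(L_i^r\alpha)_{(-1-r)}\ .
\end{equation}
We will also use the following case of Jacobson's formula. If $D$ and $A$ are operators such that the $(\ad D)^r(A)$ commute with each other, then
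\begin{equation}\label{eq:jac}
(D+A)^p=D^p+A^p+(\ad D)^{p-1}(A)\ .
\end{equation}

\subsection{The size of the centre}
We denote the centre of a CDO $\cV$ by $\cZ=\cZ(\cV)$, and its weight $p$ part by $\cZ_p$.

\begin{lemma}\label{lem:centre}
The centre of $\cV_x$ is the polynomial algebra over $\cO_U^p$ in the elements $x_{i,m}^p$ and $(\beta_{i(-m)})^p\vac$, $m\ge1$.
\end{lemma}
\begin{proof}
View $\cV_x$ as a polynomial algebra over $\cO_U$. For $m\ge0$ the operator $\beta_{i(m)}$ acts as $\partial/\partial x_{i,m}$, where $x_{i,0}=x_i$, and $x_{i(m)}$ acts as $-\partial/\partial\beta_{i(-m-1)}$. The common kernel of these operators is the algebra in the statement.

This algebra is also annihilated by $f_{(m)}$ for all $f\in\cO_U$ and $m\ge0$. Indeed, the commutator of $(\beta_{i(l)})^p$ with a mode of $f$ is a mode of $\partial_i^pf=0$.
\end{proof}

\begin{proposition}\label{prop:standard}
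A CDO $\cV$ is locally standard if and only if, for every local vector field $\xi$, the tensor $\xi^p$ is locally the symbol of a section of $\cZ_p$.
\end{proposition}
\begin{proof}
In $\cV_x$ the central element $\sum f_i^p\beta_i^p$ has symbol $(\sum f_i\partial_i)^p$. This proves one implication.

For the converse choose the $\beta_i$ as in \eqref{eq:H}, and let $z\in\cZ_p$ have symbol $\partial_i^p$. The commutator of $x_{j(m)}$ with $\beta_{l(r)}$ is a scalar, so for $m\geq 0$ the operators $x_{j(m)}$ still act on ordered monomials as partial derivatives, up to sign. Hence $z$ involves only monomials whose exponents are divisible by $p$. Given its weight and symbol, $z=\beta_i^p+g$ with $g\in\cJ_U$.

We have $[\beta_{i(-1)},\beta_{j(0)}]=(\iota_j\iota_iH)_{(-1)}$ and $\ad(D^p)=(\ad D)^p$. By \eqref{eq:ad} the equation $\beta_{j(0)}z=0$ therefore reads
\[
\beta_{j(0)}g=T^{(p-1)}\bigl(L_i^{p-1}\iota_j\iota_iH\bigr)\ .
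\]
The derivation $(\beta_{j(0)})^p$ vanishes on $\cO_U$, hence on $\cJ_U$. Apply $(\beta_{j(0)})^{p-1}$ to both sides. Using Lemma \ref{lem:cartier}(2) twice, and then Lemma \ref{lem:cartier}(1), we obtain
\[
0=T^{(p-1)}\bigl(L_j^{p-1}\iota_jL_i^{p-1}\iota_iH\bigr)=(\iota_j\iota_iCH)^p\ .
\]
This holds for all $i,j$. So $CH=0$, the form $H$ is locally exact, and Lemma \ref{lem:H} applies.
\end{proof}

\subsection{Splittings}
Suppose that $\cV$ is locally standard. Let $f\in\cO_X$ act on $\cZ_p$ as multiplication by $f^p$. By Lemma \ref{lem:centre} there is an exact sequence of $\cO_X$-modules
\begin{equation}\label{eq:ext}
0\to\Omega^1_X\to\cZ_p\to\cT_X\to0\ .
\end{equation}
The first map is $\alpha\mapsto\alpha^p$. The second sends an element with symbol $\xi^p$ to $\xi$.

\begin{definition}\label{def:splitting}
A \emph{splitting} of a CDO $\cV$ is an additive map $s:\cT_X\to\cZ_p$ such that $s(f\xi)=f^ps(\xi)$ and $\sigma(s(\xi))=\xi^p$. The centre of $\cV$ is \emph{untwisted} if $\cV$ has a splitting.
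\end{definition}

By Proposition \ref{prop:standard}, a CDO with a splitting is locally standard, and its splittings are the splittings of \eqref{eq:ext}. The next lemma explains the terminology.

\begin{lemma}\label{lem:arcs}
A splitting $s$ extends uniquely to an isomorphism of sheaves of rings $\cO_{JT^*X}\to\cZ$ which sends $f\in\cO_X$ to $f^p$ and carries $T^{(m)}$ to $T^{(pm)}$.
\end{lemma}
\begin{proof}
The weights in $\cZ$ are divisible by $p$, so the $T^{(pm)}$ form an iterative Hasse--Schmidt derivation of $\cZ$. The ring $\cO_{JT^*X}$ is freely generated by $\Sym\cT_X$ as a ring with such a derivation. This gives the existence and uniqueness of the map.

On a chart $s(\partial_i)=\beta_i^p+\alpha_i^p$ with $\alpha_i\in\Omega^1$. By \eqref{eq:Tp} the map sends $x_{i,m}$ to $x_{i,m}^p$, and it sends $T^{(m)}\partial_i$ to $(\beta_{i(-m-1)})^p\vac+(T^{(m)}\alpha_i)^p$. It is bijective by Lemma \ref{lem:centre}.
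\end{proof}

This isomorphism is Frobenius semilinear over $k$. It is the same thing as a $k$-linear isomorphism $\cO_{JT^*X'}\cong\cZ$.

\begin{notation}
We denote by $s_x$ the splitting of $\cV_x$ with $s_x(\partial_i)=\beta_i^p$. Splittings form a torsor under $\underline{\operatorname{Hom}}(\cT_X,\Omega^1_X)=\Omega^1_X\otimes\Omega^1_X$. We regard $\Omega^2_X$ as a subsheaf of the latter by $B\mapsto(\xi\mapsto\iota_\xi B)$. It is a direct summand because $p$ is odd.
\end{notation}

\subsection{The action of closed forms}

\begin{proposition}\label{prop:1-C}
For a splitting $s$ and $B\in\Ocl$,
\[
\exp(B)\circ s=s+(1-C)B\ .
\]
In particular, $\exp(B)$ is the identity on the centre if and only if $B\in\Olog$.
\end{proposition}
\begin{proof}
Since $\exp(B)$ is the identity on $\cJ_X$, we may assume that $s=s_x$. Put $\alpha=\iota_iB$, so that $\iota_i\alpha=0$. The modes of $1$-forms commute with each other. By \eqref{eq:ad}, \eqref{eq:jac} and Lemma \ref{lem:cartier},
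\[
\exp(B)(\beta_i^p)=(\beta_{i(-1)}+\alpha_{(-1)})^p\vac
=\beta_i^p+\alpha^p+T^{(p-1)}(L_i^{p-1}\iota_iB)
=\beta_i^p+(\iota_iB-\iota_iCB)^p\ .
\]
The last assertion follows from Lemma \ref{lem:arcs}.
\end{proof}

\section{Gauge transformations}

In this section $\cV=\cV_x$ is the $\beta\gamma$-system of a fixed chart.

\subsection{Automorphisms of $\cV\otimes\Lambda_N$}\label{ss:aut}
A morphism between algebras of the form $\cV\otimes\Lambda_N$ is \emph{admissible} if it preserves weight and charge and is the identity on $\cO$.

The part of weight $0$ and charge $1$ is $\bigoplus\cO\phi_a$. The part of weight $1$ and charge $-1$ is $\bigoplus\cO\psi_a$. The product ${}_{(0)}$ is a perfect pairing between them. The part of weight $1$ and charge $0$ is
\[
\cV_1\oplus\bigoplus_{a,b}\cO J_{ab},\qquad J_{ab}=\phi_a\psi_b\ .
\]
We extend $\pi$ to it by zero on the second summand. One has
\[
J_{ab(0)}\phi_c=\delta_{bc}\phi_a,\qquad J_{ab(0)}\psi_c=-\delta_{ac}\psi_b,\qquad J_{ab(0)}J_{ab}=0,\qquad J_{ab(1)}J_{ab}=\delta_{ab}\vac\ .
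\]
An admissible isomorphism preserves $\pi$ and the subalgebra $\cJ_X\otimes\Lambda_N$. It therefore preserves the filtration by the degree in the $\beta_i$ and the symbols of central elements. In particular it carries splittings to splittings.

\begin{notation}
Let $\tG_N$ be the sheaf of admissible automorphisms of $\cV\otimes\Lambda_N$, and let $\tG_N\to GL_N$ be given by the action on $\bigoplus\cO\phi_a$. Let
\[
\rho:\tG_N\to\Omega^1\otimes\Omega^1,\qquad\rho(g)=g\circ s-s\ .
\]
This is a homomorphism which does not depend on the splitting $s$. Its kernel, denoted $\Gamma_N$, consists of the elements which are the identity on the centre.
\end{notation}

\begin{lemma}\label{lem:kernel}
An admissible endomorphism which fixes the $\phi_a$ is of the form $\exp(B)\otimes1$. These automorphisms are central in $\tG_N$.
\end{lemma}
\begin{proof}
Such an endomorphism fixes the $\psi_a$ by duality. So it preserves the commutant $\cV$ of $\Lambda_N$, and Lemma \ref{lem:aut} applies.

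The automorphism $\exp(B)\otimes1$ is the identity on $\cO$, $\bigoplus\cO\phi_a$ and $\bigoplus\cO\psi_a$. On the part of weight $1$ and charge $0$ it is $v\mapsto v+\iota_{\pi(v)}B$. These parts generate the algebra, and on each of them $\exp(B)\otimes 1$ commutes with every admissible automorphism.
\end{proof}

\subsection{Elementary matrices}

\begin{lemma}\label{lem:elem}
For $a\ne b$ and $f\in\cO$ there is an element $e_{ab}(f)\in\Gamma_N$ which acts by
\[
\phi_b\mapsto\phi_b+f\phi_a,\qquad\psi_a\mapsto\psi_a-f\psi_b,\qquad\beta_i\mapsto\beta_i-(\partial_if)J_{ab}
\]
and fixes the other fermions.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:univ}. The new fermions are again dual bases. The new $\beta_i$ commute with them, because in each product the terms coming from $\beta_i$ and from $(\partial_if)J_{ab}$ cancel.

The sheaf $\cO$ and the elements $\phi_a,\psi_b$ generate a supercommutative subalgebra, which contains $\cO J_{ab}$. Hence the ${}_{(1)}$-products of the new $\beta_i$ vanish, and their ${}_{(0)}$-products are $(\partial_j\partial_if-\partial_i\partial_jf)J_{ab}=0$. We obtain an endomorphism, whose inverse is $e_{ab}(-f)$.

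Now apply \eqref{eq:jac} to $D=\beta_{i(-1)}$ and $A=-((\partial_if)J_{ab})_{(-1)}$. The operators
\[
(\ad D)^r(A)=-\bigl((\partial_i^{r+1}f)J_{ab}\bigr)_{(-1-r)}
\]
commute with each other, and the one with $r=p-1$ is zero. Moreover $A^2\vac=0$, since $\phi_a^2=0$ in the supercommutative subalgebra above. Thus $e_{ab}(f)$ fixes $\beta_i^p$.
\end{proof}

\subsection{Diagonal matrices}

\begin{lemma}\label{lem:diag}
Let $u\in\cO^\times$, $\alpha=\dlog u$ and $h_i=\iota_i\alpha$. There is an element $d_a(u)\in\tG_N$ which acts by
\begin{equation}\label{eq:diag}
\phi_a\mapsto u\phi_a,\qquad\psi_a\mapsto u^{-1}\psi_a,\qquad\beta_i\mapsto\beta_i-h_iJ_{aa}-\tfrac12h_i\alpha
\end{equation}
and fixes the other fermions. The elements $d_a(u)$ and $d_b(v)$ commute if $a\ne b$, and
\begin{equation}\label{eq:symbol}
d_a(u)\,d_a(v)=\exp(\dlog u\wedge\dlog v)\,d_a(v)\,d_a(u)\ .
\end{equation}
\end{lemma}
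\begin{proof}
Write $J=J_{aa}$, and let $\beta_i'$ be the image of $\beta_i$. It commutes with the new fermions because $\partial_iu=h_iu$. We have
\[
(h_iJ)_{(1)}(h_jJ)=h_ih_j,\qquad (h_iJ)_{(0)}(h_jJ)=h_j\,dh_i\ .
\]
Since $\alpha$ is closed, $\partial_ih_j=\partial_jh_i$ and $L_i\alpha=dh_i$. Therefore
\[
\beta'_{i(1)}\beta'_j=h_ih_j-\tfrac12h_jh_i-\tfrac12h_ih_j=0\ .
\]
By \eqref{eq:forms},
\[
\beta_{i(0)}(h_j\alpha)=(\partial_ih_j)\alpha+h_j\,dh_i,\qquad (h_i\alpha)_{(0)}\beta_j=-(\partial_jh_i)\alpha+h_j\,dh_i\ .
\]
It follows that
\[
\beta'_{i(0)}\beta'_j=(\partial_jh_i-\partial_ih_j)J+h_j\,dh_i-\tfrac12\cdot2h_j\,dh_i=0\ .
\]
Lemma \ref{lem:univ} now gives an endomorphism $d_a(u)$. It is invertible, because its two compositions with $d_a(u^{-1})$ are automorphisms by Lemma \ref{lem:kernel}.

The image of $J$ is $(u\phi_a)_{(-1)}(u^{-1}\psi_a)=J+\alpha$. Write $\alpha'=\dlog v$ and $h_i'=\iota_i\alpha'$. Then
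\[
d_a(u)d_a(v)\beta_i=\beta_i-(h_i+h_i')J-\tfrac12h_i\alpha-\tfrac12h_i'\alpha'-h_i'\alpha\ .
\]
Subtracting the same expression with $u$ and $v$ interchanged leaves $h_i\alpha'-h_i'\alpha=\iota_i(\alpha\wedge\alpha')$. This proves \eqref{eq:symbol}. For $a\ne b$ the element $d_a(u)$ fixes $J_{bb}$, and the corresponding expression is symmetric.
\end{proof}

Let $\tau_a$ be the automorphism of $\cV\otimes\Lambda_N$ which interchanges $\phi_a$ and $\psi_a$, and fixes $\cV$ and the other fermions. It does not preserve the gradings. It is the identity on the centre, and it sends $J_{aa}$ to $-J_{aa}$. Hence \eqref{eq:diag} gives
\begin{equation}\label{eq:tau}
\tau_a\,d_a(u)\,\tau_a^{-1}=d_a(u^{-1})\ .
\end{equation}

\subsection{The central extension}

\begin{proposition}\label{prop:ext}
The sequence
\begin{equation}\label{eq:Gamma}
1\to\Olog\xrightarrow{\exp}\Gamma_N\to GL_N\to1
\end{equation}
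is a central extension of sheaves of groups.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:kernel} and Proposition \ref{prop:1-C}, only surjectivity remains to be shown. Over a local ring, $GL_N$ is generated by the elementary and the diagonal matrices. The elementary ones lift by Lemma \ref{lem:elem}.

The tensor $r(u)=\rho(d_a(u))$ does not depend on $a$ or $N$, and $r(u^{-1})=r(u)$ by \eqref{eq:tau}. The matrix $\diag(u,u^{-1})$ is a product of elementary matrices. So, in $\tG_2$, the element $d_1(u)d_2(u^{-1})$ is the product of an element of $\Gamma_2$ and $\exp(B)$ for some closed $B$. Applying $\rho$ gives
\[
2r(u)=(1-C)B\ .
\]
Thus $d_a(u)\exp(-B/2)$ lies in $\Gamma_N$.
\end{proof}

\subsection{Comparison with the Steinberg extension}
Extension by the identity on the additional fermions embeds $\Gamma_N$ in $\Gamma_{N+1}$. Let $\Gamma$ be the union. It is a central extension of the stable general linear group by $\Olog$.

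\begin{proposition}\label{prop:steinberg}
There is a unique homomorphism $\St\to\Gamma$ over $SL$. Its restriction to the kernels is $\dlog:\cK_2\to\Olog$.
\end{proposition}
\begin{proof}
Let $A$ be the ring of functions on an affine open subset. By Lemma \ref{lem:elem}, the sections of $\Gamma$ lying over the elementary group $E(A)$ form a central extension of $E(A)$. Existence and uniqueness follow from the universal property of $\St(A)$, see \ref{app:K2}.

The stalks of $\cK_2$ are generated by symbols. The image of $\{u,v\}$ is the commutator of any lifts of $\diag(u,u^{-1},1)$ and $\diag(v,1,v^{-1})$. By Lemma \ref{lem:kernel} we may take the lifts $d_1(u)d_2(u^{-1})$ and $d_1(v)d_3(v^{-1})$ in $\tG_3$. By Lemma \ref{lem:diag} their commutator is $\exp(\dlog u\wedge\dlog v)$.
\end{proof}

\section{The chiral de Rham complex}

\subsection{Gluing}
The chiral de Rham complex was constructed over $\mathbb C$ in \cite{MSV}; a coordinate-free construction is given in \cite{Br}. We include a proof of the gluing which is valid in our setting.

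For a chart $x$ put $\cW_x=\cV_x\otimes\Lambda_n$ and $Q=(\sum_i\beta_i\phi_i)_{(0)}$. This is an odd derivation, and
\[
Qf=\sum_i(\partial_if)\phi_i,\qquad Q\psi_i=\beta_i,\qquad Q\phi_i=Q\beta_i=0\ .
\]
In particular $Q^2=0$.

\begin{lemma}\label{lem:glue}
For two charts $x,y$ on the same open set there is a unique admissible morphism $\cW_y\to\cW_x$ which commutes with $Q$.
\end{lemma}
\begin{proof}
The images of the generators are forced. They must be
\[
\phi_i'=Qy_i,\qquad \psi_i'=\sum_j\frac{\partial x_j}{\partial y_i}\,\psi_j,\qquad\beta_i'=Q\psi_i'\ ,
\]
the $\psi_i'$ being the basis dual to the $\phi_i'$. The relations not involving $\beta_i'$ are clear. For the others we use
\[
\beta'_{i(m)}w=Q(\psi'_{i(m)}w)+\psi'_{i(m)}Qw\ .
\]
This gives $\beta'_{i(0)}f=\partial f/\partial y_i$, and $\beta'_{i(m)}\phi'_j=0$ for $m\ge0$.

For $m\ge1$ the product $\beta'_{i(m)}\psi_j'$ vanishes for reasons of weight and charge. The element $\beta'_{i(0)}\psi'_j$ lies in $\bigoplus\cO\psi_l$. It pairs to zero with every $\phi'_l$, because $\beta'_{i(0)}$ is a derivation which annihilates $\phi'_l$ and $\psi'_{j(0)}\phi'_l$. Hence it vanishes. Finally, $\beta'_{i(m)}\beta'_j=Q(\beta'_{i(m)}\psi'_j)=0$ for $m\geq0$. Now apply Lemma \ref{lem:univ}.
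\end{proof}

By uniqueness these morphisms are isomorphisms and satisfy the cocycle condition. The $\cW_x$ therefore glue to a sheaf $(\cW,Q)$ on $X$. Its part of weight $0$ and charge $1$ is identified with $\Omega^1_X$ by $Qf\mapsto df$.

\subsection{The canonical splitting}

\begin{proposition}\label{prop:canonical}
The image of $s_x$ is the intersection of $\cZ_p$ with the image of $Q$. Consequently the $s_x$ glue to a global splitting $s_{can}$ of the centre of $\cW$.
\end{proposition}
\begin{proof}
For $f\in\cO$ we have
\[
f^p\beta_i^p=Q\bigl(\psi_{i(-1)}(\beta_{i(-1)})^{p-1}f^p\bigr)\ ,
\]
so the image of $s_x$ consists of exact elements. In view of \eqref{eq:ext}, it remains to show that $\alpha^p$ is not exact for a non-zero $1$-form $\alpha$.

Let $I\subset\cW_x$ be the sum of the images of the operators $\beta_{i(-m)}$ and $\psi_{i(-m)}$, $m\ge1$. It is stable under $Q$, since $[Q,\psi_{i(l)}]=\beta_{i(l)}$ and $[Q,\beta_{i(l)}]=0$. The complex $\cW_x/I$ is the exterior algebra over $\cJ_U$ on the $T^{(m)}\phi_i$. It vanishes in negative charge and equals $\cJ_U$ in charge zero. Since $Q$ raises the charge by one, no non-zero section of $\cJ_U$ is exact.

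The gluing maps commute with $Q$ and carry splittings to splittings. A splitting is determined by its image, so they carry $s_y$ to $s_x$.
\end{proof}

\begin{corollary}\label{cor:connected}
For any two charts the pairs $(\cV_x,s_x)$ and $(\cV_y,s_y)$ are locally isomorphic on the overlap.
\end{corollary}
\begin{proof}
The gluing map $\cW_y\to\cW_x$ carries $s_y$ to $s_x$. By Proposition \ref{prop:ext} we may compose it locally with an element of $\Gamma_n$ so that it matches the generators $\phi_i$, and hence the $\psi_i$. It then restricts to an isomorphism of the commutants of $\Lambda_n$, which still carries $s_y$ to $s_x$.
\end{proof}

\section{Classification}

\subsection{The gerbe of split chiral differential operators}

\begin{notation}
Let $\cS_X$ denote the stack of pairs $(\cV,s)$ which are locally isomorphic to pairs $(\cV_x,s_x)$.
\end{notation}

By Corollary \ref{cor:connected} and Proposition \ref{prop:1-C}, the stack $\cS_X$ is a gerbe bound by $\Olog$. It therefore has a class
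\[
[\cS_X]\in H^2(X;\Olog)=\CH^2(X)/p\ ,
\]
see \ref{app:chow}.

A local isomorphism $\cV_x\cong\cV_y$ identifies the corresponding groups $\Gamma_N$. By Lemma \ref{lem:kernel} this identification does not depend on the isomorphism. So \eqref{eq:Gamma} is a central extension of sheaves on all of $X$. The homomorphism of Proposition \ref{prop:steinberg} is also globally defined, by its uniqueness.

For a vector bundle $\cE$ of rank $N$, let $\kappa(\cE)\in\CH^2(X)/p$ be the class of the gerbe of lifts of its frame bundle to a $\Gamma_N$-torsor. Below, $\pm$ stands for a sign which depends only on conventions.

\begin{lemma}\label{lem:kappa}
$\kappa(\cE)=\pm\bigl(\frac12c_1(\cE)^2-c_2(\cE)\bigr)$.
\end{lemma}
\begin{proof}
We use three properties of $\kappa$.

First, $\kappa(\cE\oplus\cE')=\kappa(\cE)+\kappa(\cE')$. Indeed, $\tG_N$ is generated locally by the elements $\exp(B)$, $e_{ab}(f)$ and $d_a(u)$. Their formulas show that elements attached to disjoint sets of fermions commute. This gives a homomorphism $\Gamma_N\times\Gamma_{N'}\to\Gamma_{N+N'}$ which covers the block sum and is addition on the kernels.

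Second, $\kappa(\cL^{-1})=\kappa(\cL)$ for a line bundle $\cL$. Indeed, by \eqref{eq:tau}, conjugation by $\tau_1$ is an automorphism of $\Gamma_1$ which covers inversion and is the identity on $\Olog$.

Third, if $\det\cE$ is trivial, then $\kappa(\cE)=\epsilon\,c_2(\cE)$ for a universal sign $\epsilon$. This follows from Proposition \ref{prop:steinberg} and \ref{app:chow}.

Applying these to $\cL\oplus\cL^{-1}$ gives $2\kappa(\cL)=-\epsilon\,c_1(\cL)^2$. Applying them to $\cE\oplus(\det\cE)^{-1}$ then gives
\[
\kappa(\cE)-\tfrac12\epsilon\,c_1(\cE)^2=\epsilon\bigl(c_2(\cE)-c_1(\cE)^2\bigr)\ . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:chow}
The class of $\cS_X$ in $\CH^2(X)/p$ is $\pm\ch_2(X)$. In particular, $X$ carries a pair $(\cV,s)$ which is Zariski locally isomorphic to $(\cV_x,s_x)$ if and only if $c_1(X)^2-2c_2(X)$ is divisible by $p$ in $\CH^2(X)$. In that case the isomorphism classes of such pairs form a torsor under $H^1(X;\Olog)$.
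\end{theorem}
\begin{proof}
For a local object $(\cV,s)$ of $\cS_X$, let $P(\cV,s)$ be the sheaf of admissible isomorphisms $\theta:\cV\otimes\Lambda_n\to\cW$ which carry $s$ to $s_{can}$. It is locally non-empty by Proposition \ref{prop:canonical}, so it is a $\Gamma_n$-torsor. The map
\[
\theta\mapsto(\theta(\phi_1),\dots,\theta(\phi_n))
\]
makes it a lift of the frame bundle of $\Omega^1_X$.

Thus $P$ is a morphism from $\cS_X$ to the gerbe of such lifts. The automorphism $\exp(B)$ of $(\cV,s)$ acts on $P(\cV,s)$ as the central element $\exp(-B)$. Hence $P$ is an equivalence, and $[\cS_X]=-\kappa(\Omega^1_X)$. The first assertion now follows from Lemma \ref{lem:kappa}. The others are general properties of gerbes.
\end{proof}

\subsection{The class of the centre}
For a locally standard CDO $\cV$ on $X$, let $e(\cV)\in H^1(X;\Omega^1\otimes\Omega^1)$ be the class of its torsor of splittings. It vanishes if and only if the centre of $\cV$ is untwisted. By \ref{app:log} there is an exact sequence
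\begin{equation}\label{eq:les}
H^1(X;\Ocl)\xrightarrow{1-C}H^1(X;\Omega^2)\xrightarrow{\ \delta\ }H^2_{\et}(X;\Olog)\to H^2(X;\Ocl)\ .
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth variety over a perfect field of odd characteristic.
\begin{enumerate}
\item For every locally standard CDO $\cV$ on $X$ the class $e(\cV)$ lies in $H^1(X;\Omega^2)$ and satisfies
\[
\delta(e(\cV))=\pm\cl(\ch_2(X))\ .
\]
\item Every class in $H^1(X;\Omega^2)$ which satisfies this equation is $e(\cV)$ for some locally standard $\cV$.
\item $X$ carries a CDO with untwisted centre if and only if $\cl(\ch_2(X))=0$ in $H^2_{\et}(X;\Olog)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use \v Cech notation, refining the covering to a hypercovering where necessary. Choose objects $(\cV_\lambda,s_\lambda)$ of $\cS_X$ on a covering $\{U_\lambda\}$, and isomorphisms of pairs $\theta_{\lambda\mu}:\cV_\mu\to\cV_\lambda$ on the overlaps. Then
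\[
\theta_{\lambda\mu}\theta_{\mu\nu}=\exp(t_{\lambda\mu\nu})\,\theta_{\lambda\nu}\ ,
\]
where $t$ is a cocycle with values in $\Olog$. By Theorem \ref{thm:chow} it represents $\pm\ch_2(X)$.

(1) After refinement there are isomorphisms $g_\lambda:\cV_\lambda\to\cV|_{U_\lambda}$. By Lemma \ref{lem:aut},
\[
g_\lambda^{-1}g_\mu=\exp(B_{\lambda\mu})\,\theta_{\lambda\mu}
\]
for closed forms $B_{\lambda\mu}$. The left-hand sides satisfy the cocycle condition, so $\check\partial B=-t$. The $g_\lambda s_\lambda$ are local splittings of $\cV$, and Proposition \ref{prop:1-C} gives
\[
g_\mu s_\mu-g_\lambda s_\lambda=(1-C)B_{\lambda\mu}\ .
\]
Thus $e(\cV)$ is represented by the cocycle $(1-C)B$, which has values in $\Omega^2$. Its boundary is represented by $\check\partial B=-t$.

(2) Suppose that $\delta(e)$ is the class of $-t$. By \eqref{eq:les}, $t$ becomes a coboundary in $\Ocl$, say $\check\partial B=-t$. The isomorphisms $\exp(B_{\lambda\mu})\theta_{\lambda\mu}$ then glue the $\cV_\lambda$ to a locally standard CDO $\cV$, and $e(\cV)$ is the class of $(1-C)B$.

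By (1) and \eqref{eq:les}, the difference $e-e(\cV)$ is the class of $(1-C)B'$ for a cocycle $B'$ with values in $\Ocl$. Gluing by means of $B+B'$ instead of $B$ gives a CDO with class $e$.

(3) A CDO with untwisted centre is locally standard by Proposition \ref{prop:standard}, and it has $e(\cV)=0$. Hence $\cl(\ch_2(X))=0$ by (1). The converse is (2) with $e=0$.
\end{proof}

The theorem and \eqref{eq:les} also show that a locally standard CDO exists if and only if $\ch_2(X)$ vanishes in $H^2(X;\Ocl)$. This is the analogue of the theorem of \cite{GMS1}.

\subsection{Examples}

\begin{example}
Let $k$ be algebraically closed and let $X=E\times\mathbb P^1$, where $E$ is an elliptic curve. Then $\ch_2(X)=0$, $\Ocl=\Omega^2$ and $H^1(X;\Omega^2)\cong k$. The map $1-C$ is surjective on this group, because $C$ is $p^{-1}$-linear. So $\delta=0$, and every element of $H^1(X;\Omega^2)$ is the class of the centre of some CDO. Thus twisted and untwisted centres both occur on $X$.
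\end{example}

\begin{example}\label{ex:threefold}
Let $k$ be finite and let $E$ be an elliptic curve such that $p$ divides the order of $E(k)$. Any ordinary curve has this property after a finite extension of $k$. Choose a point $P\in E(k)$ which is not in $pE(k)$, and let $a=[P]-[0]\in\operatorname{Pic}(E)$. Let $h$ be the class of a point on $\mathbb P^1$. Let $\cL$ be the line bundle of class $a+h$ on $Y=E\times\mathbb P^1$, and put
\[
X=\mathbb P(\cO_Y\oplus\cL)\ .
\]
We have $\ch_2(Y)=0$ and $c_1(\cT_{X/Y})^2=c_1(\cL)^2=2ah$. Therefore $\ch_2(X)=ah$.

The class of $a$ in $H^1(E;\Omega^{1,cl})=H^1(E;\Omega^1)$ is zero, since $a$ has degree zero. Hence $ah$ vanishes in $H^2(X;\Ocl)$, and $X$ carries a locally standard CDO.

On the other hand, $a$ is not divisible by $p$ in $\operatorname{Pic}(E)$. By \ref{app:gros}, $\cl(ah)$ is non-zero on $Y$. It remains non-zero on $X$, since $X\to Y$ has a section. By Theorem \ref{thm:main}, \emph{no CDO on $X$ has untwisted centre}.
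\end{example}

\appendix
\section{Logarithmic forms and characteristic classes}\label{app}

We state here the published results used above.

\subsection{The Cartier operator}\label{app:cartier}
The Cartier operator $C:\Omega^{r,cl}\to\Omega^r$ is additive and satisfies $C(f^p\omega)=fC\omega$. Its kernel is the sheaf of locally exact forms. On a chart, the closed forms are generated over $\cO^p$ by the exact forms and by the forms
\[
x_I^{p-1}dx_I=\bigwedge_{i\in I}x_i^{p-1}dx_i\ ,
\]
and $C(x_I^{p-1}dx_I)=dx_I$. See \cite[Ch.~0, \S2]{Il}.

\subsection{Logarithmic forms}\label{app:log}
The sheaf $\Omega^r_{\log}$ is the kernel of $1-C:\Omega^{r,cl}\to\Omega^r$. In the \'etale topology the map $1-C$ is surjective (loc.\ cit.). The sheaves $\Omega^{r,cl}$ and $\Omega^r$ are coherent over $\cO^p$, so their Zariski and \'etale cohomology groups agree. This gives \eqref{eq:les}.

\subsection{The Steinberg extension}\label{app:K2}
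For a ring $A$, the Steinberg group $\St(A)$ is the universal central extension of the stable elementary group $E(A)$, and its kernel is $K_2(A)$. For commutative $A$ the symbol $\{u,v\}$ is the commutator of lifts of $\diag(u,u^{-1},1)$ and $\diag(v,1,v^{-1})$. See \cite[\S\S5, 8]{Mi}.

If $A$ is local, then $E(A)=SL(A)$, and $K_2(A)$ is generated by symbols (\cite{DS}). Passing to sheaves gives a central extension
\[
1\to\cK_2\to\St\to SL\to1\ .
\]
The map $\dlog:\cK_2\to\Olog$ sends $\{u,v\}$ to $\dlog u\wedge\dlog v$.

\subsection{Chow groups}\label{app:chow}
One has $H^2(X;\cK_2)=\CH^2(X)$. For a vector bundle with trivialized determinant, the obstruction to lifting its structure group to $\St$ is its second Chern class, up to a universal sign. See \cite{Bl} and \cite{Qu}.

The Gersten resolution of $\Olog$ (\cite{GS}) and the theorem of Bloch, Gabber and Kato (\cite{BK}) give $H^2(X;\Olog)=\CH^2(X)/p$. Under these identifications $\dlog$ induces reduction modulo $p$. The map $\cl$ in \eqref{eq:chain} is the passage from Zariski to \'etale cohomology.

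\subsection{Products with $\mathbb P^1$}\label{app:gros}
For smooth $S$ there is an exact sequence of \'etale sheaves
\[
0\to\cO^\times\xrightarrow{p}\cO^\times\xrightarrow{\dlog}\Omega^1_{\log}\to0\ .
\]
It shows that $\operatorname{Pic}(S)/p\to H^1_{\et}(S;\Omega^1_{\log})$ is injective. By the projective bundle theorem (\cite[Ch.~I]{Gr}), the product with the class of $\cO(1)$ is an injection
\[
H^1_{\et}(S;\Omega^1_{\log})\to H^2_{\et}(S\times\mathbb P^1;\Olog)\ .
\]

\begin{thebibliography}{GMS04}
\bibitem[ATV25]{ATV} T.~Arakawa, L.~Topley, J.~Villarreal, The centre of the modular affine vertex algebra, \textit{Adv. Math.} \textbf{461} (2025), 110052.
\bibitem[AW16]{AW} T.~Arakawa, W.~Wang, Modular affine vertex algebras and baby Wakimoto modules, in \textit{Lie algebras, Lie superalgebras, vertex algebras and related topics}, Proc. Sympos. Pure Math. \textbf{92}, 2016, 1--15.
\bibitem[BD04]{BD} A.~Beilinson, V.~Drinfeld, \textit{Chiral algebras}, A.M.S. Colloquium Publications \textbf{51}, 2004.
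\bibitem[BMR08]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin, Localization of modules for a semisimple Lie algebra in prime characteristic, \textit{Ann. of Math.} \textbf{167} (2008), 945--991.
\bibitem[Bl74]{Bl} S.~Bloch, $K_2$ and algebraic cycles, \textit{Ann. of Math.} \textbf{99} (1974), 349--379.
\bibitem[BK86]{BK} S.~Bloch, K.~Kato, $p$-adic \'etale cohomology, \textit{Publ. Math. I.H.\'E.S.} \textbf{63} (1986), 107--152.
\bibitem[Br07]{Br} P.~Bressler, The first Pontryagin class, \textit{Compos. Math.} \textbf{143} (2007), 1127--1163.
\bibitem[DS75]{DS} R.~K.~Dennis, M.~R.~Stein, $K_2$ of discrete valuation rings, \textit{Adv. Math.} \textbf{18} (1975), 182--238.
\bibitem[DL26]{DL} G.~Dhillon, I.~Losev, Affine Harish-Chandra center in positive characteristic, arXiv:2609.23560.
\bibitem[GMS00]{GMS1} V.~Gorbounov, F.~Malikov, V.~Schechtman, Gerbes of chiral differential operators, \textit{Math. Res. Lett.} \textbf{7} (2000), 55--66.
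\bibitem[GMS04]{GMS2} V.~Gorbounov, F.~Malikov, V.~Schechtman, Gerbes of chiral differential operators II. Vertex algebroids, \textit{Invent. Math.} \textbf{155} (2004), 605--680.
\bibitem[Gr85]{Gr} M.~Gros, \textit{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21}, 1985.
\bibitem[GS88]{GS} M.~Gros, N.~Suwa, La conjecture de Gersten pour les faisceaux de Hodge--Witt logarithmique, \textit{Duke Math. J.} \textbf{57} (1988), 615--628.
\bibitem[Il79]{Il} L.~Illusie, Complexe de de Rham--Witt et cohomologie cristalline, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{12} (1979), 501--661.
\bibitem[KV07]{KV} M.~Kapranov, E.~Vasserot, Formal loops II: a local Riemann--Roch theorem for determinantal gerbes, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007), 113--133.
\bibitem[MSV99]{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, Chiral de Rham complex, \textit{Comm. Math. Phys.} \textbf{204} (1999), 439--473.
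\bibitem[Mi71]{Mi} J.~Milnor, \textit{Introduction to algebraic $K$-theory}, Annals of Mathematics Studies \textbf{72}, 1971.
\bibitem[OV07]{OV} A.~Ogus, V.~Vologodsky, Nonabelian Hodge theory in characteristic $p$, \textit{Publ. Math. I.H.\'E.S.} \textbf{106} (2007), 1--138.
\bibitem[Qu73]{Qu} D.~Quillen, Higher algebraic $K$-theory I, in \textit{Algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.
\end{thebibliography}

\end{document}
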